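\documentclass[journal,a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\jj}{\mathrm{j}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\bTh}{\boldsymbol{\Theta}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{The Capacity Cost of Latency in Linear MIMO Transceivers and the Optimality of FBMC/OQAM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rate of linear transceivers over frequency-selective MIMO channels is studied under a latency constraint. For every finite impulse response channel and every transmit power, the best linear transceiver with a latency of $D$ samples is shown to fall short of the water-filling capacity by $\pi^2J/D^2+o(D^{-2})$, where $J$ is the integral of the squared logarithmic slopes of the active singular values. The optimization covers all linear and widely linear transceivers, including non-orthogonal and time-varying ones. The limit, with its exact constant, is attained by filterbank multicarrier modulation with offset QAM (FBMC/OQAM) using two parallel stages at each end. The usual alternatives are worse by a full order: block transmission loses at least a constant times $1/D$, and so does every complex-linear transceiver with narrowband pulses.
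\end{abstract}

\section{Introduction}

Most wideband links split the channel into many scalar subchannels and detect each of them separately. With ideal filters nothing is lost by doing so. The capacity of a frequency-selective MIMO channel is attained by a linear precoder and a linear receiver that follow the singular value decomposition of the channel at every frequency \cite{BW}. Ideal filters, however, have infinite delay. A real modem must deliver each estimate within a fixed time, and multicarrier formats differ mainly in how they use that time.

Cyclic-prefix OFDM (CP-OFDM) diagonalizes the channel exactly, but it gives up a fraction of every block. Filterbank multicarrier (FBMC) modulations use overlapping pulses instead. With complex symbols (FBMC/QAM), the Balian--Low theorem \cite{Daub,NO} prevents a modulated filterbank from being at once orthogonal, well localized and critically sampled. FBMC/OQAM \cite{Saltz,Siohan} avoids this obstruction by sending real symbols, and pays with residual interference when the channel is selective. These compromises are usually compared one design at a time. Such comparisons do not say how far any of them is from the best possible use of the available latency.

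Two lines of work bear on this question. The first optimizes the transceiver within a class. Optimal block transceivers are known \cite{KAC,SBG}, and DFT-based multitone modulation matches optimal multitone modulation in the limit of long blocks \cite{LP}. Among orthonormal filterbanks of unrestricted length, principal component filterbanks are optimal \cite{VLAP}. For overlapping filters of finite length such filterbanks need not exist \cite{KV}, and the available designs are in general only near-optimal \cite{Mertins}. The second line analyzes given FBMC/OQAM architectures as the number of subcarriers $2M$ grows. Parallel equalization with derivatives of the prototype pulse was introduced in \cite{MMP}. Mestre and Gregoratti \cite{MG} extended it to MIMO, and showed that $K$ parallel stages at each end imitate an ideal precoder and receiver with distortion $O(M^{-2K})$ and no added latency. Single-tap designs were optimized in \cite{Rott}. To our knowledge, neither line gives the rate at which the best linear transceiver approaches capacity as its latency grows.

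Here we determine that rate together with its exact constant. First, we prove that every linear transceiver with latency $D$ loses at least $(\pi^2J-o(1))/D^2$ nats per sample, for an explicit channel functional $J$. No modulation structure, periodicity or orthogonality is assumed. Second, we show that the architecture of \cite{MG} attains this bound with only two stages, provided that the second stage is not weighted by the Taylor coefficients of the ideal precoder. Imitating that precoder exactly at least doubles the loss. Finally, we show that block transmission and narrowband complex-linear modulation both lose order $1/D$. Thus the two features that define FBMC/OQAM, overlapping pulses and real symbols, are both needed by a narrowband waveform.

Several ingredients are borrowed. The parallel structure comes from \cite{MMP,MG}. At high signal to noise ratio our weights reduce to the half-whitening known in subband coding \cite{VK}, and our prototypes approach the sine window of lapped transforms \cite{Malvar}. The proofs use the weighted mean squared error form of the rate \cite{WMMSE}, the discrete Wirtinger inequality \cite{FTT} and the flow of a unitary matrix \cite{Kitaev}.

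The scope of the results should be stated at the outset. The channel is time invariant and known at both ends, and it is held fixed as $D$ grows. As in \cite{MG}, latency refers to the linear processing and excludes the outer code. Nonlinear schemes, such as decision feedback equalization, are not part of the optimization.

Section \ref{sec:model} formulates the problem and Section \ref{sec:approach} describes the proposed transceiver. The results are stated and discussed in Section \ref{sec:perf}. Section \ref{sec:num} evaluates them in an example and Section \ref{sec:concl} draws conclusions. The proofs are given in the appendices.

\section{Signal model}\label{sec:model}

Consider a link with $N_T$ transmit and $N_R$ receive antennas,
\[
\mathbf y[t]=\sum_{l=0}^{L}\mathbf H_l\,\mathbf x[t-l]+\mathbf n[t],\qquad
\mathbf H(\omega)=\sum_{l=0}^L\mathbf H_l\ee^{-\jj l\omega},
\]
where $\mathbf n[t]$ is white circular Gaussian noise with identity covariance. Our only assumption on the link is the following.

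$\mathbf{(As1)}$ The response $\mathbf H(\omega)$ is not identically zero, and the available power is $P>0$.

Singular values may vanish, coincide or cross. The next lemma, a form of the results in \cite{BN}, takes care of these cases.

\begin{lemma}\label{lem:evd}
The matrix $\mathbf H^H(\omega)\mathbf H(\omega)$ has eigenvalues $\lambda_n(\omega)$ and orthonormal eigenvectors $\mathbf v_n(\omega)$, $1\le n\le N_T$, that are analytic on $\mathbb R$ and satisfy $\lambda_n(\omega+2\pi)=\lambda_{\sigma(n)}(\omega)$ and $\mathbf v_n(\omega+2\pi)=\mathbf v_{\sigma(n)}(\omega)$ for some permutation $\sigma$.
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:pre}.
\end{IEEEproof}

Write $s_n=\sqrt{\lambda_n}$, and $\mathbf u_n=\mathbf H\mathbf v_n/s_n$ where $s_n>0$. Water-filling assigns the power $q_n=(\mu-1/\lambda_n)^+$ to the $n$th mode, with $\mu$ fixed by $\sum_n\int_0^{2\pi}q_n\,d\omega=2\pi P$. This mode then has signal to noise ratio $\gamma_n=q_n\lambda_n$, and it is active on $\Omega_n=\{\omega\in[0,2\pi):\gamma_n>0\}$. The capacity in nats per sample \cite{BW} and the functional that will govern the loss are
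\begin{equation}\label{eq:CJ}
C=\sum_n\int_{\Omega_n}\log(1+\gamma_n)\frac{d\omega}{2\pi},\qquad
J=\sum_n\int_{\Omega_n}\left(\frac{s_n'(\omega)}{s_n(\omega)}\right)^2\frac{d\omega}{2\pi}.
\end{equation}

Let $\langle\mathbf a,\mathbf b\rangle=\re\sum_t\mathbf a^H[t]\mathbf b[t]$. A \emph{linear transceiver} for a frame of $N$ samples consists of finitely many transmit pulses $\mathbf g_i[t]\in\mathbb C^{N_T}$, supported in $\{0,\dots,N-1\}$, and square summable receive pulses $\mathbf b_i[t]\in\mathbb C^{N_R}$. It operates as
\[
\mathbf x=\sum_i x_i\mathbf g_i,\qquad \hat x_i=\langle\mathbf b_i,\mathbf y\rangle,\qquad \frac1{2N}\sum_i\|\mathbf g_i\|^2\le P,
\]
where the $x_i$ are independent real Gaussian symbols with zero mean and variance $1/2$. The number of pulses and their shapes may depend on the channel in any way. We say that the transceiver has \emph{latency} $D$ if there are integers $t_i$ such that
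\begin{equation}\label{eq:lat}
\mathbf g_i[t]=0\ \text{ for }t<t_i,\qquad \mathbf b_i[t]=0\ \text{ for }t>t_i+D.
\end{equation}
In words, each estimate is available $D$ samples after its symbol enters the modulator. The lengths of the pulses are not otherwise restricted.

Let $\Gamma_{ii'}=\langle\mathbf b_i,\mathbf H*\mathbf g_{i'}\rangle$ be the gain from $x_{i'}$ to $\hat x_i$. The rate under separate detection is
\begin{equation}\label{eq:rate}
R=\frac1N\sum_iI(x_i;\hat x_i)=\frac1{2N}\sum_i\log w_i,\qquad
w_i=1+\frac{\Gamma_{ii}^2}{\sum_{i'\ne i}\Gamma_{ii'}^2+\|\mathbf b_i\|^2},
\end{equation}
with $w_i=1$ if $\mathbf b_i=\mathbf 0$. We also write $\bar R=I(\mathbf x;\mathbf y)/N\ge R$ for the rate of the same transmitter under joint detection. The quantity of interest is
\[
R^\star(D)=\limsup_{N\to\infty}\ \sup\{R:\text{linear transceivers with latency }D\}.
\]

A transceiver is \emph{complex-linear} if its symbols form pairs with pulses $(\mathbf g,\mathbf b)$ and $(\jj\mathbf g,\jj\mathbf b)$ and a common $t_i$, so that each pair is a QAM symbol. It is a \emph{block} transceiver of length $D$ if the frame can be cut into intervals of at most $D$ samples with each $\mathbf g_i$ supported in one of them. CP-OFDM is of both types, FBMC/QAM is of the first, and FBMC/OQAM is of neither.

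\section{Proposed approach}\label{sec:approach}

We use $2M$ subcarriers at the frequencies $\omega_k=\pi k/M$, and a prototype with integer overlapping factor $\kappa$ that meets the usual perfect reconstruction condition \cite{Siohan}.

$\mathbf{(As2)}$ The prototype $p\in\mathcal C^\infty(\mathbb R)$ is real, even and supported in $[-\kappa/2,\kappa/2]$. The functions $\psi_{k,m}(x)=\jj^{k+m}\ee^{\jj2\pi kx}p(x-m/2)$, $k,m\in\mathbb Z$, are orthonormal for the real part of the $L^2$ inner product.

One real symbol, indexed by $i=(k,m,n)$, is sent for each $0\le k<2M$, each time slot $m$ and each mode with $\gamma_n(\omega_k)>0$. Its transmit pulse is
\begin{equation}\label{eq:pulse}
\mathbf g_i[t]=\sqrt{\frac{q_n}{2M}}\,\jj^{k+m}\ee^{\jj\omega_kt}
\left[\mathbf v_n\,p\Big(\frac{t-mM}{2M}\Big)-\frac{\jj}{2M}\,(\mathbf v_n'+a_n\mathbf v_n)\,p'\Big(\frac{t-mM}{2M}\Big)\right],
\end{equation}
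with all functions of frequency evaluated at $\omega_k$. The receive pulse $\mathbf b_i$ is obtained by replacing $\mathbf v_n$ with $\mathbf u_n$. The scalar weight is
\begin{equation}\label{eq:a}
a_n=\frac{1-\gamma_n}{2(\gamma_n+\epsilon)}\,\frac{s_n'}{s_n},
\end{equation}
where $\epsilon>0$ keeps it bounded at the edges of the active bands. The transmit pulses are finally multiplied by a common factor that makes the power equal to $P$. In a finite frame we keep the symbols whose pulses fit inside it.

This is the parallel structure of \cite{MG} with two stages at each end, one built on $p$ and the other on $p'$. Its latency is $2M\kappa$. The terms $\mathbf v_n'$ and $\mathbf u_n'$ follow the rotation of the singular vectors across a subcarrier, as a Taylor expansion would. The difference lies in $a_n$, which tilts the spectrum of each pulse. Expanding the ideal precoder $\sqrt{q_n}\mathbf v_n$ would give the tilt $q_n'/(2q_n)$ at the transmitter. The choice \eqref{eq:a} instead distorts the transmit spectrum slightly in order to simplify detection. For large $\gamma_n$ it tends to $-s_n'/(2s_n)$, so that each end removes half of the slope of the channel.

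\subsection{Choice of the prototype}

Take $\kappa=1$ and
\begin{equation}\label{eq:proto}
p(x)=\sqrt2\cos\vartheta(|x|),\qquad |x|\le1/2,
\end{equation}
where $\vartheta$ is smooth, vanishes near $0$ and satisfies $\vartheta(x)+\vartheta(1/2-x)=\pi/2$. Then $\mathbf{(As2)}$ holds. Indeed, the symmetry of $p$ makes the inner product of $\psi_{k,m}$ and $\psi_{k',m'}$ imaginary when $|m-m'|=1$, and also when $m=m'$ and $k-k'$ is odd. The remaining cases follow from the support of $p$ and from $p^2(x)+p^2(x-1/2)=2$ on $[0,1/2]$. Moreover,
\[
\|p'\|^2=4\int_0^{1/2}\vartheta'^2\sin^2\vartheta\,dx=2\int_0^{1/2}\vartheta'^2\,dx .
\]
This can be made arbitrarily close to $\pi^2$ by letting $\vartheta$ approach $\pi x$, in which case $p$ approaches the half-sine pulse.

\section{Performance analysis}\label{sec:perf}

Our main result is the following.

\begin{theorem}\label{th:main}
Under $\mathbf{(As1)}$, as $D\to\infty$,
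\[
R^\star(D)=C-\frac{\pi^2J}{D^2}+o(D^{-2}).
\]
The same expansion holds if the optimization is restricted to the two-stage FBMC/OQAM transceivers \eqref{eq:pulse} with prototypes \eqref{eq:proto}.
\end{theorem}

The constant depends on the channel only through its singular values. Group delay and rotation of the singular vectors cost nothing at this order. The power enters only through the sets $\Omega_n$, so the leading loss stops changing with $P$ once all modes are active. Theorem \ref{th:main} is a consequence of the next two results.

\begin{theorem}\label{th:ach}
Under $\mathbf{(As1)}$--$\mathbf{(As2)}$, the rate of the transceiver \eqref{eq:pulse}--\eqref{eq:a} satisfies, as $M\to\infty$,
\[
\liminf_{N\to\infty}R\ \ge\ C-\frac{\|p'\|^2}{(2M)^2}(J+J_\epsilon)+o(M^{-2}),
\]
where
\[
J_\epsilon=\sum_n\int_{\Omega_n}\frac{\epsilon^2(1-\gamma_n)^2}{(\gamma_n+\epsilon)^2(1+\gamma_n)}\Big(\frac{s_n'}{s_n}\Big)^2\frac{d\omega}{2\pi}.
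\]
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:ach}.
\end{IEEEproof}

\begin{theorem}\label{th:conv}
Assume $\mathbf{(As1)}$ and fix $\zeta>0$. If $D$ is large enough and $N\ge N_0(D)$, every linear transceiver with latency $D$ satisfies $\bar R\le C+O(1/N)$ and
\begin{equation}\label{eq:trade}
\sqrt{(C-\bar R)^+}+\sqrt{\bar R-R}\ \ge\ \frac{\pi\sqrt{2J}-\zeta}{D}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:conv}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{th:main}]
Inequality \eqref{eq:trade} and $x^2+y^2\ge(x+y)^2/2$ give $\liminf_D D^2(C-R^\star(D))\ge\pi^2J$. For the other direction, apply Theorem \ref{th:ach} with $M=\lfloor D/2\rfloor$ and a prototype \eqref{eq:proto}. Then let $\|p'\|^2\to\pi^2$ and $\epsilon\to0$, noting that $J_\epsilon\to0$ by dominated convergence.
\end{IEEEproof}

Inequality \eqref{eq:trade} separates two sources of loss. The term $C-\bar R$ measures the departure of the transmitted signal from water-filling, while $\bar R-R$ is the price of detecting the symbols one at a time. Either can be reduced only at the expense of the other, and an optimal transceiver makes them asymptotically equal. In particular, suppose that a transmitter imitates the ideal precoder so well that $C-\bar R=o(D^{-2})$. It then loses at least $(2\pi^2J-o(1))/D^2$ with any linear receiver, which is twice the optimum.

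There is no conflict with the distortion $O(M^{-2K})$ obtained in \cite{MG}. Additional stages do suppress interference, but that figure does not account for noise enhancement or transmit power. Once both are counted, stages beyond the second cannot improve the leading term of the best achievable rate.

\subsection{Block and complex-linear transceivers}

We next ask whether the other common formats can match this performance. To measure how narrowband the pulses are, define their power-weighted mean squared bandwidth
\[
\Xi=\frac1{2N}\sum_i\min_\omega\sum_t\big\|\mathbf g_i[t+1]-\ee^{\jj\omega}\mathbf g_i[t]\big\|^2 .
\]

\begin{theorem}\label{th:sep}
Under $\mathbf{(As1)}$ there is $c>0$, depending only on $\mathbf H$ and $P$, such that the following holds for all large $D$ and all $N\ge N_0(D)$.

(a) If $J>0$, every block transceiver of length $D$ satisfies $C-\bar R\ge c/D$.

(b) Every complex-linear transceiver with latency $D$ satisfies $C-R+\Xi\ge c/D$.
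\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:sep}.
\end{IEEEproof}

Part (a) concerns $\bar R$, so it also holds for nonlinear receivers. It covers cyclic prefixing, zero padding and vector coding, with any precoding inside the block. Part (b) is a counterpart of the Balian--Low theorem in terms of rate. A complex-linear waveform whose pulses have root mean square bandwidth $o(D^{-1/2})$ loses order $1/D$, whatever its prototypes, oversampling or number of stages. Both orders are sharp. CP-OFDM with blocks of $D$ samples, prefix included, has $R=(1-L/D)C+O(D^{-2})$ and $\Xi=O(1/D)$. By contrast, the transceiver \eqref{eq:pulse} has both $C-R=O(D^{-2})$ and $\Xi=O(D^{-2})$.

\subsection{Computational complexity and latency}

Each end of the proposed transceiver runs two polyphase filterbanks per antenna, followed or preceded by one matrix product per subcarrier and stage. The operation counts of \cite{MG} therefore apply with two stages. For a fixed number of antennas, the optimum over all linear transceivers is thus reached with $O(\log D)$ operations per sample. The theorems also say how to spend a latency budget. It suffices to take the shortest overlap, $\kappa=1$, and as many subcarriers as the budget allows. When $J>0$, a target loss $\delta$ requires a latency asymptotic to $\pi\sqrt{J/\delta}$, whereas block transmission needs blocks of order $1/\delta$.

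\section{Numerical Analysis}\label{sec:num}

The constant is explicit for the two-ray channel $H(\omega)=1+\varrho\,\ee^{-\jj L\omega}$ with $0<\varrho<1$. If $\mu>(1-\varrho)^{-2}$, the whole band is active. Since $\log|H|=\sum_{l\ge1}(-1)^{l+1}\varrho^l\cos(lL\omega)/l$, we obtain
\[
C=\log\mu,\qquad J=\frac{L^2\varrho^2}{2(1-\varrho^2)} .
\]
Table \ref{tab} compares the optimal loss $\pi^2J/D^2$ with the loss $CL/D$ of CP-OFDM, for $\varrho=1/2$ and $\mu=100$. The entries are leading asymptotic terms, not simulation results. According to these terms, a loss of $0.01$ nats requires $D\approx13L$ with the proposed transceiver and $D\approx460L$ with CP-OFDM.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|c|}\hline
$D/L$ & 8 & 16 & 32 & 64\\\hline
Optimal linear transceiver & 0.0257 & 0.0064 & 0.0016 & 0.0004\\
CP-OFDM & 0.576 & 0.288 & 0.144 & 0.072\\\hline
\end{tabular}
\caption{Leading term of the loss, in nats per sample, for the two-ray channel.}\label{tab}
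\end{table}

\section{Conclusions}\label{sec:concl}

The least capacity loss of a linear MIMO transceiver with latency $D$ has been shown to be $\pi^2J/D^2$ to leading order, for every finite impulse response channel. FBMC/OQAM with two parallel stages attains this limit, while block transmission and narrowband complex-linear modulation lose order $1/D$. Two questions remain open: the best performance of complex-linear transceivers whose pulses may occupy several separate bands, and the regime in which the delay spread grows in proportion to $D$.

\appendices

\section{Proof of Lemma \ref{lem:evd} and conventions}\label{app:pre}

By Rellich's theorem \cite[Ch.~II]{Kato}, a Hermitian matrix that is analytic on $\mathbb R$ has analytic eigenvalues and analytic orthonormal eigenvectors. A shift by $2\pi$ permutes the distinct eigenvalue functions together with their eigenspaces. Consider a cycle of length $r$, and an analytic orthonormal frame $\mathbf V(\omega)$ for one of its eigenspaces. After right multiplication by the unitary solution of a linear differential equation, we may assume $\mathbf V^H\mathbf V'=\mathbf 0$. The frame $\mathbf V(\omega+2\pi r)$ spans the same space and obeys the same condition. Hence it equals $\mathbf V(\omega)\ee^{\jj\mathbf C}$ for a constant Hermitian $\mathbf C$. The frame $\mathbf V(\omega)\ee^{-\jj\omega\mathbf C/(2\pi r)}$ has period $2\pi r$, and its translates serve for the other members of the cycle. This proves the lemma.

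Replacing $\mathbf H$ by $\sqrt\mu\,\mathbf H$, $\mathbf g_i$ by $\mathbf g_i/\sqrt\mu$ and $P$ by $P/\mu$ leaves $R$, $\bar R$, $C$, $J$ and $a_n$ unchanged, and multiplies $\Xi$ by a constant. From now on we take $\mu=1$, so that $q_n=1-s_n^{-2}$ and $s_n^2=1+\gamma_n$ on $\Omega_n$. Define
\[
\ell(x)=x-1-\log x,\qquad \Phi(x)=\ell\big(1/\max(x,1)\big).
\]
Then $C-P=\sum_n\int_0^{2\pi}\Phi(\lambda_n)\,d\omega/2\pi$. The functions $\sum_n\Phi(\lambda_n)$ and $\sum_nq_n$ are $2\pi$-periodic and piecewise analytic. The first is $\mathcal C^1$ and the second is continuous. By the decay of their Fourier coefficients, their averages over $Q$ equispaced frequencies are
\begin{equation}\label{eq:riem}
C-P+O(Q^{-3})\qquad\text{and}\qquad P+O(Q^{-2}),
\end{equation}
respectively. Norms of matrices are Frobenius norms unless stated otherwise.

\section{Proof of Theorem \ref{th:ach}}\label{app:ach}

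We analyze the system with all $m\in\mathbb Z$. Restricting it to a frame removes $O(M)$ samples' worth of symbols and can only reduce the interference. For $i=(k,m,n)$, let $s_i,s_i',s_i'',q_i,a_i$ denote the values of the corresponding functions of mode $n$ at $\omega_k$. All estimates below are uniform in $i$. The common power factor is ignored until the last step.

\subsection{A bound for each symbol}

The mean squared error of any multiple of $\hat x_i$, divided by the symbol variance, is at least $1/w_i$. Taking the multiple $\hat x_i/s_i$ gives
\[
s_i^2/w_i\le\sum_{i'}(\Gamma_{ii'}-s_i\delta_{ii'})^2+\|\mathbf b_i\|^2 .
\]
We insert this into $\log w_i\ge\log s_i^2+1-s_i^2/w_i$ and use $s_i=q_is_i+1/s_i$ to obtain
\begin{equation}\label{eq:persym}
\log w_i-\|\mathbf g_i\|^2\ge\Phi(s_i^2)-E_i-Q_i,
\end{equation}
where
\[
E_i=\sum_{i'}(\Gamma_{ii'}-q_is_i\delta_{ii'})^2,\qquad Q_i=\|\mathbf b_i\|^2+\|\mathbf g_i\|^2-2\Gamma_{ii}/s_i .
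\]

\subsection{Bounding the term $E_i$}

Let $\hat\psi(\nu)=\int\psi(x)\ee^{-\jj\nu x}dx$ and $\xi=\omega-\omega_k$. By Poisson summation, the Fourier transforms of $\mathbf g_i$ and $\mathbf b_i$ are the $2\pi$-periodizations of $\sqrt{2Mq_i}\,\hat\psi_{k,m}(2M\omega)$ times
\[
\mathbf a_i(\omega)=\mathbf v_n+\xi(\mathbf v_n'+a_i\mathbf v_n)\qquad\text{and}\qquad
\mathbf c_i(\omega)=\mathbf u_n+\xi(\mathbf u_n'+a_i\mathbf u_n),
\]
respectively, with the vectors on the right evaluated at $\omega_k$. By Lemma \ref{lem:evd}, the indices $(k+2M,m,n)$ and $(k,m,\sigma(n))$ give the same pulses up to sign. For fixed $i$ we may therefore label the symbols $i'=(k',m',n')$ so that $-M<k'-k\le M$. For $M\ge L$, the supports force $\Gamma_{ii'}=0$ unless $|m-m'|\le2\kappa+1$. Since $|\hat\psi_{k,m}(\nu)|=|\hat p(\nu-2\pi k)|$ decays faster than any power, the aliased terms are negligible, and
\begin{equation}\label{eq:Gint}
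\Gamma_{ii'}=\sqrt{q_iq_{i'}}\,\re\int_{\mathbb R}\overline{\hat\psi_{k,m}(\nu)}\,\hat\psi_{k',m'}(\nu)\,\big[\mathbf c_i^H\mathbf H\mathbf a_{i'}\big]\Big(\frac\nu{2M}\Big)\frac{d\nu}{2\pi}+O(M^{-4}).
\end{equation}

Because $s_i>1$, the functions $s_n$ and $\mathbf u_n$ have bounded derivatives for $|\xi|$ below a fixed constant. In that range
\begin{equation}\label{eq:taylor}
\mathbf a_i=(1+a_i\xi)\mathbf v_n(\omega)+O(\xi^2),\qquad \mathbf c_i=(1+a_i\xi)\mathbf u_n(\omega)+O(\xi^2),
\end{equation}
and the first estimate holds in fact for all $\xi$. Put $\xi'=\omega-\omega_{k'}$. From $\mathbf u_n^H\mathbf H\mathbf v_{n'}=s_n\delta_{nn'}$ we get
\[
\mathbf c_i^H\mathbf H\mathbf a_{i'}=\delta_{nn'}\big[s_i+(s_i'+a_is_i)\xi+a_{i'}s_i\xi'\big]+O(\xi^2+\xi'^2).
\]
This extends to all real $\omega$, since the left side is $O((1+|\xi|)(1+|\xi'|))$. Define
\[
e_{ii'}=\re\int(\nu-2\pi k)\,\overline{\hat\psi_{k,m}}\,\hat\psi_{k',m'}\frac{d\nu}{2\pi}.
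\]
By $\mathbf{(As2)}$, replacing the factor $\nu-2\pi k$ with $\nu-2\pi k'$ does not change $e_{ii'}$. Hence \eqref{eq:Gint} becomes
\begin{equation}\label{eq:Gexp}
\Gamma_{ii'}-q_is_i\delta_{ii'}=\frac{\delta_{nn'}}{2M}\sqrt{q_iq_{i'}}\,\big(s_i'+(a_i+a_{i'})s_i\big)e_{ii'}+O\Big(\frac{M^{-2}}{(1+|k-k'|)^2}\Big).
\end{equation}
We have $e_{ii'}=O((1+|k-k'|)^{-2})$, and Bessel's inequality gives $\sum_{k',m'}e_{ii'}^2\le\|p'\|^2$. Since $q_n$ and $a_n$ are uniformly continuous on the active set, it follows that
\begin{equation}\label{eq:E}
E_i\le\frac{\|p'\|^2}{(2M)^2}\,q_i^2(s_i'+2a_is_i)^2+o(M^{-2}).
\end{equation}

\subsection{Bounding the term $Q_i$}

As in \eqref{eq:Gint}, we have $Q_i=q_i\int|\hat p(\nu)|^2\Psi(\omega_k+\nu/2M)\,d\nu/2\pi+O(M^{-4})$, where
\[
\Psi=\|\mathbf c_i\|^2+\|\mathbf a_i\|^2-\frac2{s_i}\re\,\mathbf c_i^H\mathbf H\mathbf a_i .
\]
View $\Psi$ as a quadratic form in $(\mathbf a_i,\mathbf c_i)$. Its gradient at the main terms of \eqref{eq:taylor} is $O(\xi)$, so the remainders there contribute only $O(|\xi|^3)$. Thus
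\[
\Psi=2(1+a_i\xi)^2\Big(1-\frac{s_n(\omega)}{s_i}\Big)+O(|\xi|^3)
=-\frac{2s_i'}{s_i}\xi-\frac{s_i''+4a_is_i'}{s_i}\xi^2+O(|\xi|^3).
\]
The last expression is valid for all $\xi$, because $\Psi=O(1+\xi^2)$. The linear term integrates to zero since $|\hat p|$ is even. Therefore
\begin{equation}\label{eq:Q}
Q_i=-\frac{\|p'\|^2}{(2M)^2}\,q_i\,\frac{s_i''+4a_is_i'}{s_i}+O(M^{-3}).
\end{equation}

\subsection{Concluding the proof}

The same symmetry gives $\|\mathbf g_i\|^2=q_i+O(M^{-2})$. Each pair $(k,n)$ carries one symbol every $M$ samples, so by \eqref{eq:riem} the power is $P+O(M^{-2})$. The common factor is thus $1+O(M^{-2})$. Its effect on \eqref{eq:Gexp} is absorbed by the error term. It changes $Q_i$ by $O(M^{-3})$, because $\|\mathbf g_i\|^2-\Gamma_{ii}/s_i=O(M^{-1})$.

We now sum \eqref{eq:persym} and use \eqref{eq:riem}, \eqref{eq:E} and \eqref{eq:Q}:
\[
\liminf_{N\to\infty} R\ge C-\frac{\|p'\|^2}{(2M)^2}\sum_n\int_{\Omega_n}\Big[q_n^2(s_n'+2a_ns_n)^2-q_n\frac{s_n''+4a_ns_n'}{s_n}\Big]\frac{d\omega}{2\pi}+o(M^{-2}).
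\]
Using $q_n=1-s_n^{-2}$ and $q_n'=2s_n'/s_n^3$, the integrand equals
\[
\Big(\frac{s_n'}{s_n}\Big)^2+\Big(q_n(s_n'+2a_ns_n)-\frac{s_n'}{s_n^2}\Big)^2-\Big(\frac{q_ns_n'}{s_n}\Big)' .
\]
The first term contributes $J$. With the weight \eqref{eq:a}, the second contributes $J_\epsilon$. The third contributes nothing, since $\sum_nq_ns_n'/s_n$ is continuous, piecewise smooth and periodic. This proves the theorem.

\section{Proof of Theorem \ref{th:conv}}\label{app:conv}

The proof extracts from an arbitrary transceiver a nearly orthonormal family of approximate eigenvectors of the channel. Latency confines these vectors to short intervals, and an uncertainty inequality then limits how good the approximation can be.

Let $N'=N+L+1$. Truncating $\mathbf b_i$ to $\{0,\dots,N'-1\}$ does not decrease $w_i$, and scaling it does not change $w_i$. We may thus assume that $\mathbf b_i$ is so truncated, and scaled to minimize the mean squared error. On these $N'$ samples the channel acts on the transmit pulses as a block circulant matrix $\mathsf H$.

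In this appendix all signal spaces are regarded as real Euclidean spaces. Let $\mathbf G$ have columns $\mathbf g_i$, and let $\mathbf F=\mathsf H\mathbf G$ have columns $\mathbf f_i$. Let $\mathbf z_r$ be an orthonormal eigenbasis of $\mathsf H\mathsf H^T$, with eigenvalues $d_r$, and put $\bar d_r=\max(d_r,1)$. The nonzero $d_r$ are the nonzero values of the $\lambda_n$ at the $N'$ DFT frequencies, each taken twice. Define
\[
\Delta_1=\sum_r\Phi(d_r)-\log\det(\mathbf I+\mathbf F^T\mathbf F)+\|\mathbf G\|^2,\qquad
\Delta_2=\log\det(\mathbf I+\mathbf F^T\mathbf F)-\sum_i\log w_i,
\]
and $\Delta=\Delta_1+\Delta_2$. The log-determinant equals $2N\bar R$. By \eqref{eq:riem} and the power constraint,
\begin{equation}\label{eq:Deltas}
\Delta_1\le2N(C-\bar R)+O(1),\qquad \Delta_2=2N(\bar R-R).
\end{equation}

\subsection{Approximate eigenvectors}

Write a singular value decomposition $\mathbf F=\sum_a\sqrt{\eta_a-1}\,\bal_a\boldsymbol\beta_a^T$. Complete both families of singular vectors to orthonormal bases, with $\eta_a=1$ on the added vectors, and let $\beta_{ai}$ be the $i$th entry of $\boldsymbol\beta_a$. The polar factor
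\[
\bTh=\sum_{a:\eta_a>1}\bal_a\boldsymbol\beta_a^T
\]
is a partial isometry, whose columns we denote by $\bth_i$. Let $\mathbf b_i^0=(\mathbf I+\mathbf F\mathbf F^T)^{-1}\mathbf f_i$ be the optimal receive pulse without a latency constraint.

\begin{lemma}\label{lem:gap}
We have
\begin{align}
\Delta_1&\ge\sum_{r,a}\langle\mathbf z_r,\bal_a\rangle^2\,\ell(\eta_a/\bar d_r),\label{eq:D1}\\
\Delta_2&\ge\sum_{i,a}\beta_{ai}^2\,\ell(w_i/\eta_a)+\sum_iw_i\|\mathbf b_i-\mathbf b_i^0\|^2.\label{eq:D2}
\end{align}
\end{lemma}
\begin{IEEEproof}
Since $\|\mathbf G\|^2\ge\sum_{d_r>0}\|\mathbf F^T\mathbf z_r\|^2/d_r$,
\[
\Delta_1\ge\sum_{r:d_r>0}\sum_a\langle\mathbf z_r,\bal_a\rangle^2\Big[\Phi(d_r)-\log\eta_a+\frac{\eta_a-1}{d_r}\Big].
\]
The bracket equals $\ell(\eta_a/d_r)$ if $d_r\ge1$, and is at least $\ell(\eta_a)$ otherwise. The terms of \eqref{eq:D1} with $d_r=0$ vanish, because such $\mathbf z_r$ are orthogonal to the range of $\mathbf F$.

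Next let $\mathbf E=(\mathbf I+\mathbf F^T\mathbf F)^{-1}$. Completing the square in the normalized mean squared error gives
\[
1/w_i=E_{ii}+(\mathbf b_i-\mathbf b_i^0)^T(\mathbf I+\mathbf F\mathbf F^T)(\mathbf b_i-\mathbf b_i^0).
\]
Hence $1-w_iE_{ii}\ge w_i\|\mathbf b_i-\mathbf b_i^0\|^2$. Expanding $\ell$ shows that the first sum in \eqref{eq:D2} equals $\Delta_2-\sum_i(1-w_iE_{ii})$, and the claim follows.
\end{IEEEproof}

In particular $\Delta_1\ge0$, which proves that $\bar R\le C+O(1/N)$. For $h>0$ let $\rho_h(z)=2h^2(1-\ee^{-z^2/2h^2})$. This function increases with $|z|$, and
\begin{equation}\label{eq:rho}
z^2-\frac{z^4}{4h^2}\le\rho_h(z)\le\min(z^2,2h^2)\le2\ee^{2h}\ell(\ee^z).
\end{equation}
The last inequality holds because $\ell(\ee^z)\ge\ee^{-2h}z^2/2$ for $|z|\le2h$, and $\ell(\ee^z)$ is monotone on each half-line. Define the quadratic form
\[
\mathcal Q_{h,w}(\bth)=\sum_r\langle\mathbf z_r,\bth\rangle^2\rho_h\big(\log(\bar d_r/w)\big),
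\]
which measures how far $\bth$ is from being an eigenvector with eigenvalue $w$.

\begin{lemma}\label{lem:eig}
For every $h>0$, we have $\sum_i\mathcal Q_{h,w_i}(\bth_i)\le2\ee^{2h}\big(\sqrt{\Delta_1}+\sqrt{\Delta_2}\big)^2$.
\end{lemma}
\begin{IEEEproof}
Let $\varphi(x)=\sqrt2h\cos(X\log x+Y)$, with $X\sim\mathcal N(0,h^{-2})$ and $Y$ uniform on $[0,2\pi)$ and independent of $X$. Then $\mathbb E(\varphi(x)-\varphi(y))^2=\rho_h(\log(x/y))$. Put $\mathbf K=\sum_r\bar d_r\mathbf z_r\mathbf z_r^T$ and $\mathbf W=\operatorname{diag}(w_i)$. Since $\varphi(\mathbf I+\mathbf F\mathbf F^T)\bTh=\bTh\varphi(\mathbf I+\mathbf F^T\mathbf F)$,
\[
\varphi(\mathbf K)\bTh-\bTh\varphi(\mathbf W)=\big[\varphi(\mathbf K)-\varphi(\mathbf I+\mathbf F\mathbf F^T)\big]\bTh+\bTh\big[\varphi(\mathbf I+\mathbf F^T\mathbf F)-\varphi(\mathbf W)\big].
\]
The expected squared norm of the left side is $\sum_i\mathcal Q_{h,w_i}(\bth_i)$. Those of the two brackets are
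\[
\sum_{r,a}\langle\mathbf z_r,\bal_a\rangle^2\rho_h\big(\log(\eta_a/\bar d_r)\big)\qquad\text{and}\qquad\sum_{i,a}\beta_{ai}^2\,\rho_h\big(\log(w_i/\eta_a)\big).
\]
By \eqref{eq:rho} and Lemma \ref{lem:gap}, they are at most $2\ee^{2h}\Delta_1$ and $2\ee^{2h}\Delta_2$. Since $\bTh$ is a contraction, Minkowski's inequality completes the proof.
\end{IEEEproof}

\subsection{Localization and completeness}

Fix $\delta>0$. Let $\mathcal G=\{i:w_i\ge1+\delta\}$ and $\mathbf P=\sum_{i\in\mathcal G}\bth_i\bth_i^T\preceq\mathbf I$. Let $\bPi_\delta$ project onto the $\mathbf z_r$ with $d_r\ge1+2\delta$. Finally, let $\tilde\bth_i$ be equal to $\bth_i$ on $[t_i,t_i+D]$ and zero elsewhere.

\begin{lemma}\label{lem:loc}
The quantities
\[
\sum_{i\in\mathcal G}\Big\|\bth_i-\frac{\mathbf f_i}{\sqrt{w_i-1}}\Big\|^2,\qquad
\sum_{i\in\mathcal G}\|\bth_i-\tilde\bth_i\|^2,\qquad
\sum_{i\in\mathcal G}\big(1-\|\bth_i\|^2\big),\qquad
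\tr\bPi_\delta(\mathbf I-\mathbf P)
\]
are $O(\Delta)$, with constants that depend only on $\mathbf H$ and $\delta$.
\end{lemma}
\begin{IEEEproof}
Let $\Lambda=\max_{n,\omega}\lambda_n(\omega)>1$. For $i\in\mathcal G$ put $x=\eta_a/w_i$ and $\chi=\sqrt{(\eta_a-1)/(w_i-1)}$. Along $\bal_a$ with $\eta_a>1$, the vectors
\[
\bth_i,\qquad\frac{\mathbf f_i}{\sqrt{w_i-1}},\qquad\frac{w_i\mathbf b_i^0}{\sqrt{w_i-1}}
\]
have coordinates $\beta_{ai}$, $\chi\beta_{ai}$ and $(\chi/x)\beta_{ai}$. Their other coordinates are zero. We claim that
\begin{equation}\label{eq:chi}
(\chi-1)^2+(\chi/x-1)^2=O\big(\ell(1/x)+\eta_a\mathbb I_{\{\eta_a>2\Lambda\}}\big).
\end{equation}
If $1/2\le x\le2$, this follows from $|\chi-1|\le|\chi^2-1|\le(1+1/\delta)|x-1|$. Otherwise we use $\chi^2\le(1+1/\delta)x$, which makes the left side $O(x+1/x)$. In this range $1+1/x=O(\ell(1/x))$, while $x\le\eta_a\le2\Lambda+\eta_a\mathbb I_{\{\eta_a>2\Lambda\}}$. This proves \eqref{eq:chi}.

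By \eqref{eq:D1}, $\sum_{\eta_a>2\Lambda}\eta_a=O(\Delta_1)$. Multiply \eqref{eq:chi} by $\beta_{ai}^2$, sum over $a$ and $i\in\mathcal G$, and use both terms of \eqref{eq:D2}. This gives the first estimate, together with
\[
\sum_{i\in\mathcal G}\Big\|\bth_i-\frac{w_i\mathbf b_i}{\sqrt{w_i-1}}\Big\|^2=O(\Delta).
\]
By \eqref{eq:lat} and the causality of the channel, $\mathbf f_i$ vanishes before $t_i$ and $\mathbf b_i$ vanishes after $t_i+D$. The second estimate follows.

The third comes from $1-\|\bth_i\|^2=\sum_{\eta_a=1}\beta_{ai}^2$ and \eqref{eq:D2}. For the fourth, note that
\[
\tr\bPi_\delta(\mathbf I-\mathbf P)=\sum_{a:\eta_a=1}\|\bPi_\delta\bal_a\|^2+\sum_{i\notin\mathcal G}\|\bPi_\delta\bth_i\|^2 .
\]
The first sum is $O(\Delta)$ by \eqref{eq:D1}, and the second by Lemma \ref{lem:eig} with $h=1$.
\end{IEEEproof}

\subsection{An uncertainty inequality}

We may assume $J>0$. Fix $\zeta'>0$. For each mode $n$ choose finitely many disjoint closed intervals $V\subset(0,2\pi)$ on which $\lambda_n\ge1+2\delta$ and $\lambda_n'\ne0$. Let $m_V=\min_V|(\log\lambda_n)'|$, and let $0\le\chi_V\le1$ be smooth and supported in $V$. Since $(\log\lambda_n)'=2s_n'/s_n$, we can choose $\delta$, the intervals and the cutoffs so that
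\begin{equation}\label{eq:cover}
\sum_Vm_V^2\int\chi_V^2\frac{d\omega}{2\pi}\ge4J-\zeta',
\end{equation}
where the sum runs over the intervals of all modes. Let $\mathsf X_V$ be the circular filter with frequency response $\chi_V\mathbf u_n^H$.

\begin{lemma}\label{lem:unc}
Fix an integer $B\ge2$, and put $h=B^2\max_Vm_V/D$ and $c_B=4(B^2-1)\sin^2\frac{\pi}{2B+2}$. For every $w\ge1$ and every $\bth$ supported on $D+1$ consecutive samples,
\[
D^2\mathcal Q_{h,w}(\bth)\ge c_B\sum_Vm_V^2\|\mathsf X_V\bth\|^2-o(1)\|\bth\|^2 .
\]
Here $o(1)\to0$ as $D\to\infty$, uniformly in $w$, $\bth$ and $N\ge4D$.
\end{lemma}
\begin{IEEEproof}
Let $\tau=\lceil(D+1+2\sqrt D)/B\rceil$, and let $\omega^*$ minimize $|\log(\lambda_n/w)|$ on $V$. By monotonicity, for $\omega\in V$,
\[
|\log(\lambda_n(\omega)/w)|\ge m_V|\omega-\omega^*|\ge z:=\frac{m_V}{\tau}\big|\ee^{\jj\tau\omega}-\ee^{\jj\tau\omega^*}\big| .
\]
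Since $z\le2m_V/\tau\le2h/B$, \eqref{eq:rho} gives $\rho_h(\log(\lambda_n/w))\ge(1-B^{-2})z^2$. Write $y_V=\mathsf X_V\bth$. The vectors $\mathbf u_n$ of the active modes are orthonormal, so Parseval's identity yields
\begin{equation}\label{eq:pars}
\mathcal Q_{h,w}(\bth)\ge\frac{1-B^{-2}}{\tau^2}\sum_Vm_V^2\big\|y_V[\cdot+\tau]-\ee^{\jj\tau\omega^*}y_V\big\|^2 .
\end{equation}

The Fourier coefficients of $\chi_V\mathbf u_n^H$ are absolutely summable. Discarding those of index larger than $\sqrt D$ in modulus shows that $y_V$ is within $o(1)\|\bth\|$ of a signal $y$ supported on at most $B\tau$ cyclically consecutive samples. Split $y$ into $\tau$ sequences of stride $\tau$, each with at most $B$ terms. The smallest eigenvalue of the $B\times B$ second difference matrix is $4\sin^2\frac\pi{2B+2}$ \cite{FTT}. After removing the phase $\ee^{\jj\tau\omega^*}$ by a modulation, this gives
\[
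\big\|y[\cdot+\tau]-\ee^{\jj\tau\omega^*}y\big\|^2\ge4\sin^2\Big(\frac\pi{2B+2}\Big)\|y\|^2 .
\]
Inserting this into \eqref{eq:pars} and using $D/\tau\to B$ proves the lemma.
\end{IEEEproof}

\subsection{Concluding the proof}

If $\Delta>4\pi^2JN/D^2$, then \eqref{eq:trade} follows from \eqref{eq:Deltas} and $\sqrt{\Delta_1}+\sqrt{\Delta_2}\ge\sqrt\Delta$. So we may assume $\Delta=O(N/D^2)$.

We have $\sum_i\|\bth_i\|^2=\operatorname{rank}\mathbf F=O(N)$. By Lemma \ref{lem:loc} and the Cauchy--Schwarz inequality, exchanging $\bth_i$ and $\tilde\bth_i$ in a sum over $\mathcal G$ of uniformly bounded quadratic forms costs $O(N/D)$. This applies to $\|\mathsf X_V\cdot\|^2$. It also applies to $D^2\mathcal Q_{h,w_i}$, whose norm is at most $2D^2h^2=O(1)$. Since $\mathsf X_V^T\mathsf X_V\preceq\bPi_\delta$, Lemma \ref{lem:loc} further gives
\[
\sum_{i\in\mathcal G}\|\mathsf X_V\bth_i\|^2\ge\|\mathsf X_V\|^2-O(\Delta)=2N\int\chi_V^2\frac{d\omega}{2\pi}-O(1+N/D^2).
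\]
Now apply Lemma \ref{lem:unc} to each $\tilde\bth_i$ with $i\in\mathcal G$, and combine the result with Lemma \ref{lem:eig} and \eqref{eq:cover}. We obtain
\[
2\ee^{2h}D^2\big(\sqrt{\Delta_1}+\sqrt{\Delta_2}\big)^2\ge2N\big[c_B(4J-\zeta')-o(1)\big].
\]
Here $h\to0$ as $D\to\infty$, and $c_B\to\pi^2$ as $B\to\infty$. Taking $B$ large and $\zeta'$ small, and using \eqref{eq:Deltas}, we arrive at \eqref{eq:trade}.

\section{Proof of Theorem \ref{th:sep}}\label{app:sep}

We keep the notation of Appendix \ref{app:conv}.

\subsection{Block transceivers}

Define the matrix functions $\mathbf A=\min(\mathsf H^T\mathsf H,\mathbf I)$ and $\mathsf Q=\mathbf I-\max(\mathsf H^T\mathsf H,\mathbf I)^{-1}$. The latter is the circulant water-filling covariance. Put $\mathbf G_1=\mathbf A^{1/2}\mathbf G$ and $\mathbf Y=\mathbf G_1\mathbf G_1^T-\mathsf Q$. Since $\mathsf H^T\mathsf H=\mathbf A(\mathbf I-\mathsf Q)^{-1}$,
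\[
\log\det(\mathbf I+\mathbf F^T\mathbf F)=\log\det(\mathbf I+\mathbf Y)-\log\det(\mathbf I-\mathsf Q).
\]
Also $\sum_r\Phi(d_r)=-\log\det(\mathbf I-\mathsf Q)-\tr\mathsf Q$. Therefore
\[
\Delta_1=\tr\ell(\mathbf I+\mathbf Y)+\tr\mathbf G^T(\mathbf I-\mathbf A)\mathbf G\ \ge\ \tr\ell(\mathbf I+\mathbf Y)+\|\mathbf G-\mathbf G_1\|^2 .
\]
Because $\ell(1+y)\ge\min(y^2,|y|)/4$, the matrix $\mathbf Y$ is the sum of one with squared Frobenius norm at most $4\Delta_1$ and one with trace norm at most $4\Delta_1$. Hence, for any two orthonormal families $\{\mathbf x_l\}$ and $\{\mathbf x_l'\}$ of $n_0$ vectors each,
\begin{equation}\label{eq:Y}
\Big|\sum_l\mathbf x_l^T\mathbf Y\mathbf x_l'\Big|\le2\sqrt{n_0\Delta_1}+4\Delta_1 .
\end{equation}

Since $J>0$, the spectrum $\sum_nq_n\mathbf v_n\mathbf v_n^H$ is not constant. It therefore has a nonzero Fourier coefficient at some lag $t_0\ge1$. For each block whose last sample $t$ satisfies $t+t_0<N$, take unit vectors $\mathbf x_l$ and $\mathbf x_l'$ supported at the times $t$ and $t+t_0$. Their antenna components can be chosen so that $\mathbf x_l^T\mathsf Q\mathbf x_l'\ge c_0$ for all large $N$, with a fixed $c_0>0$. There are $n_0\ge N/D-t_0$ such pairs. Each pair straddles a block boundary, so $\mathbf x_l^T\mathbf G\mathbf G^T\mathbf x_l'=0$.

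By \eqref{eq:Y}, both $\sum_l\|\mathbf G_1^T\mathbf x_l\|^2$ and $\sum_l\|\mathbf G_1^T\mathbf x_l'\|^2$ are $O(n_0+\Delta_1)$. Using $\|\mathbf G-\mathbf G_1\|^2\le\Delta_1$ and then \eqref{eq:Y} again,
\[
0=\sum_l\mathbf x_l^T\mathbf G\mathbf G^T\mathbf x_l'\ge c_0n_0-O\big(\sqrt{n_0\Delta_1}+\Delta_1\big).
\]
Thus $\Delta_1$ is at least a constant times $n_0$, and (a) follows from \eqref{eq:Deltas}.

\subsection{Complex-linear transceivers}

Now $\mathbf F$ and its polar factor are complex-linear maps, so the columns of $\bTh$ come in pairs $\bth,\jj\bth$. Keeping one column from each pair gives a complex partial isometry, again denoted by $\bTh$. Lemmas \ref{lem:eig} and \ref{lem:loc} hold for it with Hermitian transposes. Put $\mathcal E=\Delta+N\Xi$.

Choose $\delta>0$ and a closed interval $V\subset(0,2\pi)$ on which the largest eigenvalue of $\mathbf H\mathbf H^H$ is at least $1+2\delta$ and has constant multiplicity. Let $\bPi(\omega)$ project onto its eigenspace. Let $\phi(\omega)$ be smooth, equal to $0$ near the left end of $V$ and to $2\pi$ near the right end. Define
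\[
\mathbf U(\omega)=\mathbf I+(\ee^{\jj\phi(\omega)}-1)\bPi(\omega)\quad\text{on }V,\qquad\mathbf U(\omega)=\mathbf I\quad\text{elsewhere}.
\]
This is a smooth unitary filter, with coefficients $\mathbf U_t$ and circulant matrix $\mathsf U$. By Parseval's identity,
\begin{equation}\label{eq:flow}
\sum_tt\,\|\mathbf U_t\|^2=\frac{\jj}{2\pi}\int_0^{2\pi}\tr\mathbf U^H\mathbf U'\,d\omega=-\operatorname{rank}\bPi\ne0 .
\end{equation}
In other words, $\mathsf U$ carries a net flow across every cut of the time axis \cite{Kitaev}. We will see that this is impossible when $\mathcal E$ is small.

The matrices $\mathsf U$, $\mathsf H\mathsf H^H$ and the cyclic shift $\mathsf Z$ have common eigenvectors. The largest eigenvalue is separated from the others on $V$. Consequently, the eigenvalue of $\mathsf U$ is a unimodular Lipschitz function of the pair $(\ee^{\jj\omega},\log\bar d)$, on the compact set of such pairs that the channel produces. Let $\omega_i$ be the minimizer for $\mathbf g_i$ in the definition of $\Xi$. Let $u_i$ be the value of that function at a point of the set nearest to $(\ee^{\jj\omega_i},\log w_i)$. Then
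\[
\|(\mathsf U-u_i)\bth_i\|^2=O\big(\|(\mathsf Z-\ee^{\jj\omega_i})\bth_i\|^2+\mathcal Q_{1,w_i}(\bth_i)\big).
\]
Since $\mathsf H$ is bounded and commutes with shifts, $\sum_i\|(\mathsf Z-\ee^{\jj\omega_i})\mathbf f_i\|^2=O(N\Xi)$. Lemmas \ref{lem:eig} and \ref{lem:loc} now give
\begin{equation}\label{eq:err1}
\sum_{i\in\mathcal G}\Big[\|(\mathsf U-u_i)\bth_i\|^2+\|\bth_i-\tilde\bth_i\|^2+1-\|\bth_i\|^2\Big]=O(\mathcal E).
\end{equation}
From $(\mathsf U-\mathbf I)(\mathsf U-\mathbf I)^H\preceq4\bPi_\delta$ we also get
\begin{equation}\label{eq:err2}
\|(\mathbf I-\mathbf P)(\mathsf U-\mathbf I)\|^2+\sum_{i\in\mathcal G}\|\bth_i-\tilde\bth_i\|^2=O(\mathcal E).
\end{equation}

Take $\lfloor N/12D\rfloor$ disjoint windows of $12D$ samples in the frame. Assign the terms of \eqref{eq:err1} to windows according to $t_i$, and the squared entries in \eqref{eq:err2} according to the time index of their row. Some window receives a total of at most $\varepsilon^2$, where $\varepsilon^2=O(\mathcal ED/N)$. Relabel time so that this window is $[-6D,6D)$. It remains to bound $\varepsilon$ below by a constant, so suppose $\varepsilon<1$. In what follows, $O(\varepsilon)$ refers to the Frobenius norm.

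Let $\bTh_0$ and $\tilde\bTh_0$ collect the $\bth_i$ and the $\tilde\bth_i$ with $i\in\mathcal G$ and $-6D\le t_i\le0$. Let $\mathbf U_\circ$ be the diagonal matrix of the corresponding $u_i$, and define
\[
\tilde{\mathsf U}=\mathbf I+\tilde\bTh_0(\mathbf U_\circ-\mathbf I)\tilde\bTh_0^H .
\]
This matrix has three properties.

First, it only couples samples that are at most $D$ apart.

Second, it is within $O(\varepsilon)$ of a unitary matrix. Indeed, $\mathbf I-\bTh^H\bTh$ is a projector whose $i$th column has squared norm $1-\|\bth_i\|^2$. Hence $\bTh_0^H\bTh_0=\mathbf I+O(\varepsilon)$, and $\tilde\bTh_0$ is within $O(\varepsilon)$ of an isometry. Substituting that isometry makes $\tilde{\mathsf U}$ unitary.

Third, if $\mathsf S$ selects the samples in $[-4D,-2D]$, then $\mathsf S\tilde{\mathsf U}=\mathsf S\mathsf U+O(\varepsilon)$. To see this, note that $\mathsf U\bTh_0=\bTh_0\mathbf U_\circ+O(\varepsilon)$, and therefore $\bTh_0^H\mathsf U=\mathbf U_\circ\bTh_0^H+O(\varepsilon)$. The indices in $\mathcal G$ left out of $\bTh_0$ have $\mathsf S\tilde\bth_i=\mathbf 0$. By the local form of \eqref{eq:err2},
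\[
\mathsf S(\tilde{\mathsf U}-\mathbf I)=\mathsf S\bTh_0\bTh_0^H(\mathsf U-\mathbf I)+O(\varepsilon)=\mathsf S\mathbf P(\mathsf U-\mathbf I)+O(\varepsilon)=\mathsf S(\mathsf U-\mathbf I)+O(\varepsilon).
\]

Now cut the time axis at $-3D$. The two off-diagonal blocks of a finite unitary matrix have equal Frobenius norms. By the second property, the norms of the off-diagonal blocks of $\tilde{\mathsf U}$ differ by $O(\varepsilon)$. By the first and third, these blocks agree up to $O(\varepsilon)$ with the entries of $\mathsf U$ that cross the cut with a lag of at most $D$. As $N\to\infty$ and then $D\to\infty$, the squared norms of those two sets of entries tend to $\sum_{t>0}t\|\mathbf U_t\|^2$ and $\sum_{t<0}|t|\|\mathbf U_t\|^2$. These limits are different by \eqref{eq:flow}. Hence $\varepsilon$ is bounded below, and $\mathcal E$ is at least a constant times $N/D$. Together with \eqref{eq:Deltas}, this proves (b).

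\end{document}
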